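# The 3Q-system from the adjugate of one finite matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addabbo and Bergvelt proved that the τ-functions of the loop group of $GL_3$ satisfy four bilinear difference equations, the 3Q-system. We show that these equations are four entries of one matrix identity $\mathcal Y\mathcal X=\tau^2I$. This identity follows directly from $\operatorname{adj}(M)M=(\det M)I$ for a finite matrix $M$. The proof starts from the definition of the τ-functions and uses no factorization, no division and no induction.

## 1. The theorem, earlier proofs, and what is new

Let $C,D,E$ be two-sided series in $z$ whose coefficients are independent formal variables. Addabbo and Bergvelt [1] lift the loop

$$
\begin{pmatrix}1&0&0\\ C&1&0\\ D&E&1\end{pmatrix}
$$

to an operator $g$ on three-component fermionic Fock space, with vacuum $v_0$. Using the translation operators $Q_0,Q_1,Q_2$, they set

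$$
T_1=Q_1Q_0^{-1},\qquad T_2=Q_2Q_1^{-1},\qquad
g^{(\alpha,\beta)}=Q_0^{\alpha}Q_1^{\beta}\,g\,Q_1^{-\beta}Q_0^{-\alpha},
$$

$$
\tau_{k,\ell}^{(\alpha,\beta)}=\big\langle T_1^kT_2^\ell v_0,\;g^{(\alpha,\beta)}v_0\big\rangle. \tag{1}
$$

All definitions are recalled in Section 2. Their main theorem [1, (1.3) and Theorem 3.8] states that, for $k,\ell\ge0$ and $\alpha,\beta\in\mathbb Z$,

$$
\tau_{k+1,\ell}^{(\alpha,\beta)}\tau_{k-1,\ell-1}^{(\alpha+1,\beta)}+\tau_{k,\ell-1}^{(\alpha+1,\beta)}\tau_{k,\ell}^{(\alpha,\beta)}=\tau_{k,\ell-1}^{(\alpha,\beta)}\tau_{k,\ell}^{(\alpha+1,\beta)}, \tag{Q1}
$$

$$
\tau_{k+1,\ell+1}^{(\alpha,\beta)}\tau_{k,\ell}^{(\alpha,\beta+1)}+\tau_{k+1,\ell}^{(\alpha,\beta+1)}\tau_{k,\ell+1}^{(\alpha,\beta)}=\tau_{k+1,\ell+1}^{(\alpha,\beta+1)}\tau_{k,\ell}^{(\alpha,\beta)}, \tag{Q2}
$$

$$
\big(\tau_{k,\ell}^{(\alpha,\beta)}\big)^2=\tau_{k,\ell}^{(\alpha+1,\beta)}\tau_{k,\ell}^{(\alpha-1,\beta)}+\tau_{k+1,\ell+1}^{(\alpha-1,\beta)}\tau_{k-1,\ell-1}^{(\alpha+1,\beta)}-\tau_{k+1,\ell}^{(\alpha-1,\beta)}\tau_{k-1,\ell}^{(\alpha+1,\beta)}, \tag{Q3}
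$$

$$
\big(\tau_{k,\ell}^{(\alpha,\beta)}\big)^2=\tau_{k,\ell}^{(\alpha,\beta+1)}\tau_{k,\ell}^{(\alpha,\beta-1)}-\tau_{k,\ell+1}^{(\alpha,\beta-1)}\tau_{k,\ell-1}^{(\alpha,\beta+1)}-\tau_{k-1,\ell}^{(\alpha,\beta-1)}\tau_{k+1,\ell}^{(\alpha,\beta+1)}. \tag{Q4}
$$

### Earlier proofs

I know of two proofs of the full theorem.

- The proof in [1] takes a Birkhoff factorization of the loop and computes its negative factor from fermionic correlation functions. It then constructs Baker functions and four families of connection matrices. Their zero-curvature equations give (Q1), (Q2) and two quartic relations. Two inductions, one starting from the $GL_2$ theorem, reduce the quartic relations to (Q3) and (Q4).
- The same authors later treated all ranks [2], using a Gauss factorization of an infinite matrix, again with Baker functions and connection matrices. They derive "short" and "long" relations separately and then restrict to the loop group.

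Determinantal arguments were known in special cases. For $GL_2$, the τ-functions are Hankel determinants and the equation is the Desnanot–Jacobi identity; see [3] and [1, §2.1]. The authors of [1] remark that "it is not at all apparent how to generalize this to the $3\times3$ situation". When $E=0$, the τ-functions become block Hankel determinants [1, §1]. Doliwa [4] derives bilinear equations for such moment determinants from Sylvester's identity and Laplace expansions.

### What is new

We extend the Desnanot–Jacobi argument to arbitrary $C,D,E$, without computing any τ-function. It gives all four equations at once.

**Theorem.** *For all $k,\ell,\alpha,\beta\in\mathbb Z$, the matrices*

$$
\mathcal Y=\begin{pmatrix}
\tau_{k,\ell}^{(\alpha+1,\beta)}&\tau_{k-1,\ell}^{(\alpha+1,\beta)}&\tau_{k-1,\ell-1}^{(\alpha+1,\beta)}\\[3pt]
\tau_{k+1,\ell}^{(\alpha,\beta+1)}&\tau_{k,\ell}^{(\alpha,\beta+1)}&\tau_{k,\ell-1}^{(\alpha,\beta+1)}\\[3pt]
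-\tau_{k+1,\ell+1}^{(\alpha-1,\beta-1)}&\tau_{k,\ell+1}^{(\alpha-1,\beta-1)}&\tau_{k,\ell}^{(\alpha-1,\beta-1)}
\end{pmatrix},
$$

$$
\mathcal X=\begin{pmatrix}
\tau_{k,\ell}^{(\alpha-1,\beta)}&-\tau_{k-1,\ell}^{(\alpha,\beta-1)}&-\tau_{k-1,\ell-1}^{(\alpha+1,\beta+1)}\\[3pt]
-\tau_{k+1,\ell}^{(\alpha-1,\beta)}&\tau_{k,\ell}^{(\alpha,\beta-1)}&-\tau_{k,\ell-1}^{(\alpha+1,\beta+1)}\\[3pt]
\tau_{k+1,\ell+1}^{(\alpha-1,\beta)}&-\tau_{k,\ell+1}^{(\alpha,\beta-1)}&\tau_{k,\ell}^{(\alpha+1,\beta+1)}
\end{pmatrix}
$$

*satisfy*

$$
\mathcal Y\mathcal X=\big(\tau_{k,\ell}^{(\alpha,\beta)}\big)^2I. \tag{2}
$$

*In particular, (Q1)–(Q4) hold for all integers $k,\ell,\alpha,\beta$.*

The last assertion is read off from (2), numbering rows and columns $0,1,2$:

| Entry of (2) | Equation |
|---|---|
| $(1,2)$ | (Q1) at $(\alpha,\beta+1)$ |
| $(2,0)$ | (Q2) at $(\alpha-1,\beta-1)$ |
| $(0,0)$ | (Q3) |
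| $(1,1)$ | (Q4) |

The principle that τ-functions are minors, and that their bilinear equations are Plücker relations, is due to Sato [5]. See [6] for its determinantal form and [7] for the general multi-component bilinear identity. The determinant identity used below is classical. The contribution here is the form (2) and its direct proof, which uses only definitions from [1] and nothing from the other references.

## 2. Definitions

We work with any number $n\ge2$ of components, since this costs nothing.

### Fock space

Let $H=\mathbb C^n[z,z^{-1}]$, with basis $\varepsilon_{ni+a}=\mathbf e_az^i$ for $0\le a<n$ and $i\in\mathbb Z$. The Fock space $F$ has as basis the wedges $\varepsilon_{i_1}\wedge\varepsilon_{i_2}\wedge\cdots$ whose indices are increasing and eventually consecutive. The bilinear form $\langle\,,\rangle$ makes this basis orthonormal. Put

$$
v_N=\varepsilon_{nN}\wedge\varepsilon_{nN+1}\wedge\cdots\qquad(N\in\mathbb Z).
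$$

A *pure wedge* is a vector

$$
\omega=w_1\wedge\cdots\wedge w_r\wedge v_N,\qquad w_j\in H.
$$

Its *charge* is $r-nN$. We may increase $N$ at will by moving factors out of the tail $v_N$. By multilinearity and antisymmetry, for $i_1<\dots<i_r<nN$,

$$
\big\langle\varepsilon_{i_1}\wedge\cdots\wedge\varepsilon_{i_r}\wedge v_N,\ \omega\big\rangle
=\det\big(\text{coefficient of }\varepsilon_{i_m}\text{ in }w_j\big)_{m,j=1}^r. \tag{3}
$$

### The shift

Let $S$ multiply every factor by $z^{-1}$:

$$
S\omega=z^{-1}w_1\wedge\cdots\wedge z^{-1}w_r\wedge v_{N-1}.
$$

It permutes the basis of $F$, so it is orthogonal.

### Translations

Let $q_a$ be the diagonal matrix with $z^{-1}$ in position $a$ and $-1$ elsewhere. The translation operator $Q_a$ is given by

$$
Q_a\omega=q_aw_1\wedge\cdots\wedge q_aw_r\wedge\mathbf e_az^{N-1}\wedge v_N. \tag{4}
$$

Increasing $N$ by one does not change the right side: $q_a$ contributes $n-1$ further minus signs, and reordering contributes $n+1$. The operator $Q_a$ permutes the basis of $F$ up to signs, so it is orthogonal. It raises charge by one.

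This is the operator of [1, §A.3], which is specified by $Q_av_0=\mathbf e_az^{-1}\wedge v_0$, the rule $Q_a(w\wedge v)=q_aw\wedge Q_av$, and the adjoint rule for contractions.

For $a\ne b$, formula (4) gives $Q_aQ_bv_N=\mathbf e_az^{N-1}\wedge\mathbf e_bz^{N-1}\wedge v_N$, and the matrices $q_a,q_b$ commute. For $n=3$ it also gives $Q_0Q_1Q_2v_N=v_{N-1}$, and $q_0q_1q_2=z^{-1}I$. Hence

$$
Q_aQ_b=-Q_bQ_a\quad(a\ne b),\qquad\qquad Q_0Q_1Q_2=S\quad(n=3). \tag{5}
$$

### Elementary loops

Let $a\ne b$, let $\mathbf E_{ab}$ be the matrix unit, and let $p$ be a Laurent polynomial. The matrix $p\mathbf E_{ab}$ acts on wedges as a derivation $\Gamma$, that is, on one factor at a time. Put $U_{ab}(p)=\exp\Gamma$. Once $N$ has been increased sufficiently,

$$
U_{ab}(p)\,\omega=uw_1\wedge\cdots\wedge uw_r\wedge v_N,\qquad u=I+p\mathbf E_{ab}. \tag{6}
$$

To see this, start with a tail $v_{N_0}$ and choose $N\ge N_0$ with $z^{N-N_0}p\in\mathbb C[z]$. The factors $\mathbf e_az^i$ with $i\ge N_0$ are killed by $p\mathbf E_{ab}$, so they persist in every nonzero term of every $\Gamma^m\omega$. The matrix $p\mathbf E_{ab}$ sends each factor of $v_N$ into their span, so all terms in which $\Gamma$ acts on $v_N$ vanish. On the finitely many remaining factors, $\exp\Gamma$ acts by $\exp(p\mathbf E_{ab})=u$.

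### The τ-functions

For $n=3$, the operator in (1) is, as in [1, §B.2],

$$
g=U_{10}(C)\,U_{20}(D)\,U_{21}(E).
$$

For series with formal coefficients one expands the exponentials, so that (1) is a formal power series in those coefficients.

*It suffices to prove the Theorem for Laurent polynomials $C,D,E$ with complex coefficients.* Indeed, any given monomial involves only finitely many variables. Its coefficient on either side of (2) is unchanged if we set all other variables to zero. After this substitution, (6) shows that both sides are polynomials in the remaining variables, and these are determined by their complex values.

## 3. The determinant identity

Let $h$ be any product of operators $Q_a^{\pm1}$ and $U_{ab}(p)$. Let $\bar h$ be the corresponding product of the matrices $q_a^{\pm1}$ and $I+p\mathbf E_{ab}$. Then:

- **(a)** $h(w\wedge v)=\bar hw\wedge hv$ for $w\in H$ and $v\in F$;
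- **(b)** $h$ sends pure wedges to pure wedges;
- **(c)** $h$ commutes with $S$.

For $Q_a$ and $U_{ab}(p)$, these properties are visible in (4) and (6). For $Q_a^{-1}$, (a) and (c) follow by inversion, and (b) follows from (a) because $Q_a^{-1}v_N$ is a basis wedge up to sign. All three properties pass to products.

**Proposition.** *Suppose that $h$ preserves charge. Define a scalar $t$ and $n\times n$ matrices $X,Y$ by*

$$
t=\langle v_0,hv_0\rangle,\qquad
X_{ab}=\langle Q_av_0,\,hQ_bv_0\rangle,\qquad
Y_{ba}=\langle Q_a^{-1}v_0,\,hQ_b^{-1}v_0\rangle.
$$

*Then $YX=t^2I$.*

**Proof.** Put $f_a=\mathbf e_az^{-1}$. We have

$$
\begin{aligned}
Q_av_0&=f_a\wedge v_0,\\
Sv_0&=f_0\wedge\cdots\wedge f_{n-1}\wedge v_0,\\
SQ_a^{-1}v_0&=(-1)^af_0\wedge\cdots\wedge\widehat{f_a}\wedge\cdots\wedge f_{n-1}\wedge v_0,
\end{aligned}\tag{7}
$$

where the hat marks an omitted factor. To check the last line, apply $Q_a$ to its right side, using (4) with $N=0$. The result is $(-1)^{a+(n-1)+(n-1-a)}Sv_0=Sv_0$.

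By (b), we can write $hv_0=w_1\wedge\cdots\wedge w_{nN}\wedge v_N$ with $N\ge1$. Let $M$ be the square matrix whose columns list the coefficients of

$$
f_0,\dots,f_{n-1},\ \varepsilon_0,\dots,\varepsilon_{nN-1}
\qquad\text{in the vectors}\qquad
\bar hf_0,\dots,\bar hf_{n-1},\ w_1,\dots,w_{nN}.
$$

Write it in blocks, with $A$ of size $n\times n$:

$$
M=\begin{pmatrix}A&B\\B'&K\end{pmatrix}.
$$

By (3), (7) and (a), we have $t=\det K$, and $X_{ab}$ is the determinant of $K$ bordered by row $a$ and column $b$ of $M$. Expanding along that row and column gives

$$
X=(\det K)A-B\operatorname{adj}(K)B'.
$$

Therefore

$$
M\begin{pmatrix}tI\\-\operatorname{adj}(K)B'\end{pmatrix}=\begin{pmatrix}X\\0\end{pmatrix}. \tag{8}
$$

Next, $S$ is orthogonal and commutes with $h$. So (3), (7) and (a) also give

$$
t=\langle Sv_0,hSv_0\rangle=\det M,\qquad
Y_{ba}=\langle SQ_a^{-1}v_0,\,hSQ_b^{-1}v_0\rangle=\text{the }(a,b)\text{ cofactor of }M.
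$$

Thus $\operatorname{adj}(M)M=tI$, and $Y$ is the upper left $n\times n$ block of $\operatorname{adj}(M)$. Multiply (8) on the left by $\operatorname{adj}(M)$. The first $n$ rows read $t^2I=YX$. ∎

## 4. Proof of the Theorem

Take $n=3$, and put $P=T_1^kT_2^\ell$ and $G=g^{(\alpha,\beta)}$. Apply the Proposition to $h=P^{-1}G$, which preserves charge. Since the $Q_a$ are orthogonal, $t=\tau_{k,\ell}^{(\alpha,\beta)}$. It remains to identify the entries of $X$ and $Y$.

By (5), there are signs $s_b$ with $Q_b^{\pm1}P=s_bPQ_b^{\pm1}$. Hence

$$
\begin{aligned}
X_{ab}&=s_b\big\langle P\,Q_b^{-1}Q_a\,v_0,\ (Q_b^{-1}GQ_b)\,v_0\big\rangle,\\
Y_{ba}&=s_b\big\langle P\,Q_bQ_a^{-1}\,v_0,\ (Q_bGQ_b^{-1})\,v_0\big\rangle.
\end{aligned}\tag{9}
$$

For the right-hand arguments, (5) and (c) give

$$
Q_0GQ_0^{-1}=g^{(\alpha+1,\beta)},\qquad
Q_1GQ_1^{-1}=g^{(\alpha,\beta+1)},\qquad
Q_2GQ_2^{-1}=g^{(\alpha-1,\beta-1)}.
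$$

Conjugation by $Q_b^{-1}$ gives the opposite shifts. These are the superscripts in the rows of $\mathcal Y$ and in the columns of $\mathcal X$, respectively.

For the left-hand arguments, (5) gives $T_2T_1=Q_2Q_0^{-1}=-T_1T_2$, and

$$
\big(Q_b^{-1}Q_a\big)_{a,b}=\begin{pmatrix}
1&-T_1^{-1}&-T_1^{-1}T_2^{-1}\\
-T_1&1&-T_2^{-1}\\
T_1T_2&-T_2&1
\end{pmatrix},\qquad
\big(Q_bQ_a^{-1}\big)_{b,a}=\begin{pmatrix}
1&T_1^{-1}&T_1^{-1}T_2^{-1}\\
T_1&1&T_2^{-1}\\
-T_1T_2&T_2&1
\end{pmatrix}.
$$

Since $PT_1^iT_2^j=(-1)^{i\ell}T_1^{k+i}T_2^{\ell+j}$, these arrays give the subscripts and signs of $\mathcal X$ and $\mathcal Y$, apart from the factor $(-1)^{i\ell}$. In both arrays, $i$ is odd precisely when exactly one of $a,b$ is $0$.

Put $L=\operatorname{diag}((-1)^\ell,1,1)$ and $\Sigma=\operatorname{diag}(s_0,s_1,s_2)$. Then (9) becomes

$$
X=L\,\mathcal X\,L\Sigma,\qquad Y=\Sigma L\,\mathcal Y\,L.
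$$

As $L^2=\Sigma^2=I$, the identity $YX=t^2I$ gives $\mathcal Y\mathcal X=t^2I$, which is (2). ∎

## 5. Complements

**The 2Q-system.** Take $n=2$ and put

$$
T=Q_1Q_0^{-1},\qquad h=T^{-k}Q_0^\alpha\,U_{10}(C)\,Q_0^{-\alpha},\qquad \tau_k^{(\alpha)}=\langle v_0,hv_0\rangle.
$$

With $s=(-1)^k$, the computation (9) gives

$$
X_{00}=s\,\tau_k^{(\alpha-1)},\quad X_{10}=-s\,\tau_{k+1}^{(\alpha-1)},\quad
Y_{00}=s\,\tau_k^{(\alpha+1)},\quad Y_{01}=s\,\tau_{k-1}^{(\alpha+1)}.
$$

The $(0,0)$ entry of the Proposition is therefore the 2Q-system of [1]:

$$
\big(\tau_k^{(\alpha)}\big)^2=\tau_k^{(\alpha-1)}\tau_k^{(\alpha+1)}-\tau_{k+1}^{(\alpha-1)}\tau_{k-1}^{(\alpha+1)}.
$$

In terms of $M$, this entry is exactly the Desnanot–Jacobi identity.

**Numerical series.** Consider a monomial in $\tau_{k,\ell}^{(\alpha,\beta)}$, of degrees $n_C,n_D,n_E$ in the coefficients of $C,D,E$. Counting the changes in the numbers of $\mathbf e_0$- and $\mathbf e_2$-factors gives $n_C+n_D=k$ and $n_D+n_E=\ell$. In particular, the τ-function vanishes if $k<0$ or $\ell<0$.

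The total power of $z$ attached to the monomial is also fixed by the two wedges being paired. So if $C,D,E$ all lie in $\mathbb C((z))$, or all lie in $\mathbb C((z^{-1}))$, only finitely many monomials survive. Identity (2) then specializes to these loops, including those for which some τ-functions vanish.

**Higher rank and other loops.** The Proposition uses neither $n=3$ nor triangularity. For every $n$ and every product $g$ of elementary loops, it gives $n^2$ bilinear relations among the translates of $\langle v_0,gv_0\rangle$. The diagonal entries have $n+1$ terms and the off-diagonal entries have $n$ terms. This accounts for the two lengths of equation in the 3Q-system.
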